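\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\A{{\mathcal A}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\def\jp#1{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering under partial confinement]{A short
proof of scattering for the nonlinear Schr\"odinger equation under
partial harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scattering theorems of Antonelli, Carles
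and Drumond Silva for the nonlinear Schr\"odinger equation with a
partial harmonic potential. Wave operators, small data scattering and
large data asymptotic completeness are all derived from one Strichartz
estimate with a weight in time. For large data, the weight is a power
of the potential energy of the solution, and the required smallness
comes from a Morawetz estimate in a single variable. The argument is
the same in every dimension, and uses neither anisotropic norms in
space nor fractional derivatives.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

Let $d\ge2$ and $1\le n\le d-1$. For $z=(x,y)\in\R^n\times\R^{d-n}$,
consider
\begin{equation}\label{eq:NLS}
 i\d_tu=Hu+\lambda F(u),\qquad
 H=-\frac12\Delta_{x,y}+\frac{|x|^2}2,\qquad F(u)=|u|^{2\si}u.
\end{equation}
We always assume $0<\si<2/(d-2)$, where a fraction with denominator
$d-2$ means $+\infty$ if $d=2$. The linear flow $U(t)=e^{-itH}$
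disperses in $y$ only. Antonelli, Carles and Drumond Silva \cite{ACS}
proved that this suffices for a scattering theory. Their principal
result is that for $n=1$, $d\le4$, $\lambda>0$ and $\si>2/(d-1)$, every
solution with finite energy and variance is asymptotically linear. Our
purpose is to give a simpler proof of this theorem. The same tools
cover their theorem on wave operators and small data.

\subsection{A quick review of earlier proofs}

Two families of Strichartz estimates are used in \cite{ACS}. The first
one is set in spaces $\ell^pL^q_tL^r_z$, where a local $L^q$ norm in
time is summed in $\ell^p$ over the periods of the oscillator. It
yields the wave operators. As explained in \cite[Section~6.1]{ACS}, its
exponents do not match the information provided by Morawetz estimates.
Large data are therefore treated with a second family, set in the
anisotropic spaces $L^p_tL^r_yL^2_x$ of \cite{TV12}. The cases $d=4$,
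$3$ and $2$ are then handled separately, the last one with fractional
powers of the harmonic oscillator.

Carles and Gallo \cite{CG} proved asymptotic completeness in the energy
space, in all dimensions and for general potentials $V(x)$, $x\in\R$.
Their work parallels that of Tzvetkov and Visciglia \cite{TV16} on the
product of a Euclidean space and a circle. Both papers use anisotropic
spaces and, in high dimensions at least, inhomogeneous Strichartz
estimates for non-admissible pairs. Ardila and Carles \cite{AC} work in
the spaces $\ell^pL^q_tL^{2\si+2}_z$. They treat the focusing equation
by concentration-compactness, and recover the defocusing result when
$\si\ge1/2$. Liu, Ma, Song and Zheng \cite{LMSZ} have recently extended
the focusing result to higher dimensions, with anisotropic norms and
the method of Dodson and Murphy. General potentials and large focusing
solutions are outside the scope of the present paper.

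\subsection{Heuristics}\label{sec:heuristics}

Let $r=2\si+2$, and regard $\lambda|u|^{2\si}$ as a linear potential. As
an operator from $L^r(\R^d)$ to $L^{r'}(\R^d)$, it has size
$b(t)\approx\|u(t)\|_{L^r}^{2\si}$. Kato's theory of smooth
perturbations \cite{Ka66} suggests the norm
\[
 \|v\|_b^2=\int b(t)\|v(t)\|_{L^r}^2\,dt .
\]
The Strichartz constant for this norm is the square root of the norm
$[b]$ of a scalar integral operator in time. We combine two
observations.

First, when $n\le d-n$, the number $[b]$ is controlled by ordinary
Lebesgue norms of $b$. Indeed, the singularities of $U(t)$ at the
nonzero multiples of $\pi$ are only $n$-dimensional. This removes the
mismatch of exponents mentioned above.

Second, $\|u\|_b^2$ is a multiple of $\int\|u(t)\|_{L^r}^r\,dt$. So if
$[b]$ is small, the Strichartz estimate and the conservation of mass
bound this integral. Conversely, if $\si>2/(d-n)$, a bound on this
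integral and a little decay of $\|u(t)\|_{L^r}$ make $[b]$ small. A
continuity argument closes the loop. So little decay is needed that a
Morawetz estimate in the single variable $y_1$ provides it, whatever
the dimension.

\subsection{Main results}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and
$\jp t=(1+t^2)^{1/2}$. Let $\Sigma$ be the space defined by the norm
\[
 \|f\|_\Sigma=\|f\|_2+\sum_{j=1}^d
 \bigl(\|z_jf\|_2+\|\d_{z_j}f\|_2\bigr),
\]
which is equivalent to the one in \cite{ACS}. Solutions are understood
in the sense of Duhamel's formula. Like the authors of \cite{ACS}, we
take the Cauchy theory from \cite[Section~1.2]{Ca11}.

\begin{proposition}[From \cite{Ca11}]\label{prop:cauchy}
Let $\lambda\in\R$, with $\lambda\ge0$ if $\si\ge2/d$. Each
$u_0\in\Sigma$ is the initial value of a unique solution to
\eqref{eq:NLS} such that
\[
 u,\ \nabla u,\ zu\in C(\R;L^2)\cap
 L^{(4\si+4)/(d\si)}_{\rm loc}(\R;L^{2\si+2}).
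\]
The mass $\|u\|_2^2$ and the energy
$\langle Hu,u\rangle+\frac\lambda{\si+1}\|u\|_{2\si+2}^{2\si+2}$ do not
depend on time.
\end{proposition}

Note that $(4\si+4)/(d\si)>2$. Apart from this proposition, we only use
the explicit kernel of $U(t)$ and classical inequalities (Sobolev,
Gagliardo--Nirenberg, Hardy--Littlewood--Sobolev).

\begin{theorem}\label{theo:wave}
Let $\lambda\in\C$ and $\frac{2d}{(d+2)(d-n)}<\si<\frac2{d-2}$.
\begin{enumerate}
\item \emph{Wave operators.} For $u_-\in\Sigma$, there is
$T=T(|\lambda|,d,n,\si,\|u_-\|_\Sigma)>0$ such that \eqref{eq:NLS} has
exactly one solution $u\in C((-\infty,-T];\Sigma)$ with
$e^{itH}u(t)\to u_-$ in $\Sigma$ as $t\to-\infty$.
\item \emph{Small data.} If $\|u_0\|_\Sigma$ is small enough, then
\eqref{eq:NLS} has exactly one solution $u\in C([0,\infty);\Sigma)$ with
$u(0)=u_0$, and $e^{itH}u(t)$ converges in $\Sigma$ as $t\to+\infty$.
\end{enumerate}
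\end{theorem}

\begin{theorem}[Asymptotic completeness]\label{theo:ac}
Let $n=1$, $d\ge2$, $\lambda>0$ and $\frac2{d-1}<\si<\frac2{d-2}$. Let
$u_0\in\Sigma$, and let $u$ be given by Proposition~\ref{prop:cauchy}.
There is a unique $u_+\in\Sigma$ such that
\[
 \lim_{t\to+\infty}\|e^{itH}u(t)-u_+\|_\Sigma=0 .
\]
\end{theorem}

\begin{remark}[Comparison of the statements]
Theorem~\ref{theo:wave} is \cite[Theorem~1.5]{ACS}, except that no
auxiliary space-time norm is required for uniqueness. For $d=2,3,4$,
the range in Theorem~\ref{theo:ac} reads $\si>2$, $1<\si<2$ and
$2/3<\si<1$, respectively. These three cases form the large data
theorem of \cite{ACS}.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:strichartz} contains the weighted Strichartz estimate.
In Section~\ref{sec:wave}, we recall the usual vector fields and prove
Theorem~\ref{theo:wave}. The Morawetz estimate is derived in
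Section~\ref{sec:morawetz}. Theorem~\ref{theo:ac} is proved in
Section~\ref{sec:ac}; from Section~\ref{sec:wave}, its proof only uses
the first two points of Lemma~\ref{lem:fields}.

\section{A global in time weighted Strichartz estimate}
\label{sec:strichartz}

In this section, we fix $0<\theta<1/d$ and set
\begin{equation}\label{eq:exponents}
 \frac1r=\frac12-\theta,\qquad \frac1{p_m}=1-m\theta
 \quad(1\le m\le d).
\end{equation}
Thus $2<r<2d/(d-2)$ and $1<p_1<\dots<p_d<\infty$. The kernel of $U(t)$
is the product of Mehler's kernel in $x$ and the free kernel in $y$.
For $t\notin\pi\Z$, its modulus is
$(2\pi)^{-d/2}|\sin t|^{-n/2}|t|^{-(d-n)/2}$. Since $U(t)$ is unitary on
$L^2$, interpolation gives
\begin{equation}\label{eq:disp}
 \|U(t)\|_{L^{r'}\to L^r}\le
 k(t):=|\sin t|^{-n\theta}|t|^{-(d-n)\theta}.
\end{equation}

\subsection{A scalar inequality}

Let $b\ge0$ be bounded and measurable on an interval $I$, and extend it
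by zero to $\R$. We denote by $[b]_I$ the norm on $L^2(I)$ of the
integral operator with kernel
\[
 b(t)^{1/2}\,k(t-s)\,b(s)^{1/2}.
\]
Let $I_j=[j\pi,(j+1)\pi)$, and let $\|g\|_{\ell^pL^q}$ be the
$\ell^p(\Z)$ norm of the sequence $\|g\|_{L^q(I_j)}$.

\begin{lemma}\label{lem:kernel}
With constants depending only on $d$, $n$ and $\theta$,
\begin{equation}\label{eq:kernel}
 [b]_I\lesssim\|b\|_{L^{p_d}}+\|b\|_{\ell^{p_{d-n}}L^{p_n}}.
\end{equation}
In particular, if $n\le d-n$, then
\begin{equation}\label{eq:kernel2}
 [b]_I\lesssim\|b\|_{L^{p_d}(I)}+\|b\|_{L^{p_{d-n}}(I)}.
\end{equation}
\end{lemma}

\begin{proof}
Set $1/q_m=1-m\theta/2=1/2+1/(2p_m)$. For $g_1,g_2\ge0$, the
Hardy--Littlewood--Sobolev inequality reads
\[
 \iint_{\R^2}\frac{g_1(t)g_2(s)}{|t-s|^{m\theta}}\,dt\,ds
 \lesssim\|g_1\|_{L^{q_m}}\|g_2\|_{L^{q_m}}.
\]
Applied to step functions, it gives the same inequality on $\Z^2$ for
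the kernel $\jp{j-l}^{-m\theta}$. It also holds on $I_j\times I_l$ for
the kernel $|\sin(t-s)|^{-m\theta}$, uniformly in $j,l$, since this
kernel is dominated there by a sum of three translates of
$|t-s|^{-m\theta}$. Distinguishing $|t|\le1$ and $|t|\ge1$, we have
\[
 k(t)\lesssim|t|^{-d\theta}+\jp t^{-(d-n)\theta}|\sin t|^{-n\theta}.
\]
The three versions of the inequality then yield
\begin{align*}
 &\iint k(t-s)g_1(t)g_2(s)\,dt\,ds\\
 &\qquad\lesssim\|g_1\|_{L^{q_d}}\|g_2\|_{L^{q_d}}
 +\sum_{j,l}\frac{\|g_1\|_{L^{q_n}(I_j)}\|g_2\|_{L^{q_n}(I_l)}}
 {\jp{j-l}^{(d-n)\theta}}\\
 &\qquad\lesssim\|g_1\|_{L^{q_d}}\|g_2\|_{L^{q_d}}
 +\|g_1\|_{\ell^{q_{d-n}}L^{q_n}}\|g_2\|_{\ell^{q_{d-n}}L^{q_n}}.
\end{align*}
Take $g_i=b^{1/2}|f_i|$ with $f_i\in L^2(I)$: H\"older's inequality gives
\eqref{eq:kernel}. If $n\le d-n$, then $p_n\le p_{d-n}$, and H\"older's
inequality on each $I_j$ gives \eqref{eq:kernel2}.
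\end{proof}

\begin{remark}
The successive use of the continuous and discrete inequalities is taken
from the proof of \cite[Theorem~3.4]{ACS}, which builds on
\cite{CV,HP}. In that proof, the two contributions are eventually
merged. This amounts to replacing the right hand side of
\eqref{eq:kernel} with the larger norm
$\|b\|_{\ell^{p_{d-n}}L^{p_d}}$, which loses \eqref{eq:kernel2}.
\end{remark}

\subsection{The linear estimate}

For $b$ and $I$ as above, set
\[
 \|v\|_{b,I}=\Bigl(\int_Ib(t)\|v(t)\|_r^2\,dt\Bigr)^{1/2}.
\]

\begin{proposition}\label{prop:strichartz}
Suppose that $[b]_I\le\eps^2$, with $\eps>0$. Let $h$ and $w$ be
measurable, with
\[
 \|h(t)\|_{r'}\le b(t)\|w(t)\|_r\quad\text{for a.e. }t\in I,\qquad
 \|w\|_{b,I}<\infty .
\]
Let $\varphi\in L^2$, let $t_0$ be a point or a (possibly infinite)
endpoint of $I$, and set
\[
 v(t)=U(t)\Bigl(\varphi+\int_{t_0}^tU(-s)h(s)\,ds\Bigr).
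\]
Then $U(-t)v(t)$ is continuous from $I$ to $L^2$, and has limits in
$L^2$ at both ends of $I$. Moreover,
\begin{equation}\label{eq:strichartz}
 \sup_{t\in I}\|v(t)\|_2\le\|\varphi\|_2+\eps\|w\|_{b,I},\qquad
 \|v\|_{b,I}\le\eps\|\varphi\|_2+\eps^2\|w\|_{b,I}.
\end{equation}
\end{proposition}

\begin{proof}
This is the $TT^*$ argument. Expanding the square and using
\eqref{eq:disp}, we find
\begin{equation}\label{eq:TT}
\begin{aligned}
 &\Bigl\|\int_IU(-s)b(s)^{1/2}g(s)\,ds\Bigr\|_2^2\\
 &\qquad\le\iint_{I^2} b(t)^{1/2}k(t-s)b(s)^{1/2}
 \|g(t)\|_{r'}\|g(s)\|_{r'}\,dt\,ds
 \le\eps^2\|g\|_{L^2(I;L^{r'})}^2,
\end{aligned}
\end{equation}
first for $g\in C_c(I;L^2\cap L^{r'})$, then for all
$g\in L^2(I;L^{r'})$ by density. By duality,
$\|U(\cdot)\varphi\|_{b,I}\le\eps\|\varphi\|_2$.

The assumption allows us to write $h=b^{1/2}g$ with
$\|g\|_{L^2(I;L^{r'})}\le\|w\|_{b,I}$. Applying \eqref{eq:TT} to the
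restrictions of $g$ to subintervals, we get the continuity, the limits,
and the first bound in \eqref{eq:strichartz}. Finally, by
\eqref{eq:disp},
\[
 b(t)^{1/2}\Bigl\|\int_{t_0}^tU(t-s)h(s)\,ds\Bigr\|_r
 \le\int_Ib(t)^{1/2}k(t-s)b(s)^{1/2}\|g(s)\|_{r'}\,ds,
\]
and the $L^2(I)$ norm of the right hand side is at most
$\eps^2\|w\|_{b,I}$.
\end{proof}

\section{Wave operators and scattering for small data}\label{sec:wave}

The vector fields and the choice of exponents in this section follow
\cite[Section~4]{ACS}.

\subsection{Vector fields}

Let $\A$ be the set of the $2d+1$ scalar operators $A=A(t)$ consisting
of the identity and the components of
\[
 x\cos t+i\sin t\,\nabla_x,\qquad x\sin t-i\cos t\,\nabla_x,\qquad
 y+it\nabla_y,\qquad -i\nabla_y .
\]

\begin{lemma}\label{lem:fields}
Let $v\in\Sigma$ and $t\in\R$.
\begin{enumerate}
\item For $A\in\A$, we have $A(t)=U(t)A(0)U(-t)$. Hence
\[
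 \|U(-t)v\|_\Sigma=\sum_{A\in\A}\|A(t)v\|_2 .
\]
\item If $|v|^{2\si}\nabla v\in L^1_{\rm loc}$, then
$|AF(v)|\le(2\si+1)|v|^{2\si}|Av|$ for $A\in\A$.
\item For $2\le\kappa<2d/(d-2)$,
\[
 \|v\|_\kappa\lesssim\jp t^{-(d-n)(1/2-1/\kappa)}\|U(-t)v\|_\Sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relations $[H,z]=-\nabla_z$, $[H,\nabla_x]=-x$ and
$[H,\nabla_y]=0$ give $A'+i[H,A]=0$, so $U(-t)A(t)U(t)$ is constant.

(2) Apart from the identity, each $A$ has the form
$\alpha z_j+i\beta\d_{z_j}$ with $\alpha,\beta\in\R$. The chain rule
gives
\[
 AF(v)=(\si+1)|v|^{2\si}Av-\si|v|^{2\si-2}v^2\,\overline{Av}.
\]

(3) The components of $\nabla$ are combinations of elements of $\A$ with
bounded coefficients, so $\|v\|_{H^1}\lesssim\|U(-t)v\|_\Sigma$. For
$|t|\le1$, apply the Sobolev embedding to $v$. For $|t|\ge1$, apply it
to
\[
 V(x,y)=|t|^{(d-n)/2}e^{-it|y|^2/2}v(x,ty).
\]
Indeed, $\|V\|_\kappa=|t|^{(d-n)(1/2-1/\kappa)}\|v\|_\kappa$, while the
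$L^2$ norms of $V$, $\nabla_xV$ and $\nabla_yV$ are those of $v$,
$\nabla_xv$ and $(y+it\nabla_y)v$.
\end{proof}

Whenever we use the second point, we shall have $\nabla v\in L^r$ and
$|v|^{2\si}\nabla v\in L^{r'}$, so its assumption holds.

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{theo:wave}]
The two bounds on $\si$ allow us to fix $\kappa\in(2,2d/(d-2))$, close to
the upper end of this interval, such that
\[
 \kappa>d\si,\qquad (d-n)\si(1-1/\kappa)>1 .
\]
Take $\theta=\si/\kappa<1/d$ in \eqref{eq:exponents}, so that
$1/r'=1/r+2\si/\kappa$. For $\rho>0$, let
\[
 b(t)=C_0\,\rho^{2\si}\jp t^{-\gamma},\qquad \gamma=(d-n)(\si-2\theta).
\]
By Lemma~\ref{lem:fields} and H\"older's inequality, we can choose
$C_0=C_0(|\lambda|,d,n,\si)>0$ so that
\begin{equation}\label{eq:nonlin}
 \|\lambda A(t)F(v)\|_{r'}\le b(t)\|A(t)v\|_r,\qquad
 \|\lambda F(v)-\lambda F(\tilde v)\|_{r'}\le b(t)\|v-\tilde v\|_r,
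\end{equation}
whenever $\|U(-t)v\|_\Sigma,\|U(-t)\tilde v\|_\Sigma\le\rho$ (and
$\nabla v\in L^r$, for the first bound). The second condition on $\kappa$
means that $\gamma p_{d-n}>1$. Hence $\gamma p_d>1$ too, and the right
hand side of \eqref{eq:kernel} is finite for $I=\R$. Therefore,
\begin{equation}\label{eq:small}
 [b]_I\le1/4
\end{equation}
holds for every $I$ if $\rho$ is small. For an arbitrary $\rho$, it holds
if $I=(-\infty,-T]$ with $T$ large, and also if $I$ is short enough.

\smallbreak
\noindent\textbf{Existence.} For the first point of the theorem, take
$\varphi=u_-$, $t_0=-\infty$, $\rho=1+2\|u_-\|_\Sigma$, and
$I=(-\infty,-T]$ satisfying \eqref{eq:small}. For the second point, take
$\varphi=u_0$, $t_0=0$, $I=[0,\infty)$ and $\rho$ satisfying
\eqref{eq:small}, and assume $\|u_0\|_\Sigma\le\rho/2$. Let $X$ be the
set of measurable $u:I\to\Sigma$ such that
\[
 \|U(-t)u(t)\|_\Sigma\le\rho\quad\text{for a.e. }t\in I,\qquad
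 \sum_{A\in\A}\|Au\|_{b,I}\le\rho.
\]
As in Kato's method \cite{Ka87}, we equip $X$ with the weaker distance
$\|u-\tilde u\|_{b,I}$. It is complete: a Cauchy sequence has a
subsequence converging in $L^r$ for almost every $t$, and both bounds
pass to the limit by weak lower semicontinuity and Fatou's lemma. Set
\[
 \Phi(u)(t)=U(t)\Bigl(\varphi-i\lambda\int_{t_0}^tU(-s)F(u(s))\,ds\Bigr).
\]
By Lemma~\ref{lem:fields}, $A\Phi(u)$ is given by the same formula, with
$A(0)\varphi$ and $AF(u)$ in place of $\varphi$ and $F(u)$. In view of
\eqref{eq:nonlin}, Proposition~\ref{prop:strichartz} applies with
$\eps=1/2$. Taking $w=Au$ and summing over $\A$, we get
$\Phi(X)\subset X$. Taking $w=u-\tilde u$, we get
\begin{equation}\label{eq:contraction}
 \|\Phi(u)-\Phi(\tilde u)\|_{b,I}\le\tfrac14\|u-\tilde u\|_{b,I}.
\end{equation}
So $\Phi$ has a fixed point $u$. By the same proposition, $U(-t)u(t)$ is
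continuous in $\Sigma$ and has limits in $\Sigma$ at both ends of $I$.
The limit at $t_0$ is $\varphi$.

\smallbreak
\noindent\textbf{Uniqueness.} Let $u,\tilde u$ be two solutions as in the
theorem, and let $J=I\cap(-\infty,t_1]$ with $t_1\in I$. Increase $\rho$
so that it bounds $U(-t)u(t)$ and $U(-t)\tilde u(t)$ in $\Sigma$ for
$t\in J$. By Lemma~\ref{lem:fields},
$b(t)\|u(t)-\tilde u(t)\|_r^2\lesssim\jp t^{-(d-n)\si}$ on $J$, so
$\|u-\tilde u\|_{b,J}$ is finite. Split $J$ into finitely many intervals
satisfying \eqref{eq:small}. On each of them in turn, from left to
right, the estimate \eqref{eq:contraction} gives $u=\tilde u$.
\end{proof}

\section{A Morawetz estimate in one direction}\label{sec:morawetz}

Interaction Morawetz estimates originate in \cite{CKSTT}. Without
potential, the version for the integral of the density over parallel
hyperplanes is due to Planchon and Vega \cite{PV}; see also \cite{CGT}
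for the one-dimensional equation. It was observed in \cite{ACS} that a
potential $V(x)$ drops out when the weight depends on $y$ only. We
combine these ideas, and turn the result into an isotropic bound by a
Gagliardo--Nirenberg inequality on each hyperplane.

\begin{proposition}\label{prop:morawetz}
If $\lambda\ge0$, the solution from Proposition~\ref{prop:cauchy}
satisfies
\[
 u\in L^{3(d+1)}\bigl(\R;L^{2+\frac4{d-1}}(\R^d)\bigr).
\]
\end{proposition}

\begin{proof}
By the conservation laws, $u$ is bounded in $H^1$. Write $\d=\d_{y_1}$,
and let $z'\in\R^{d-1}$ collect the variables other than $y_1$. Define
the following functions of $(t,y_1)$:
\begin{align*}
 R&=\int|u|^2\,dz',& P&=\IM\int\bar u\,\d u\,dz',\\
 K&=\int|\d u|^2\,dz',&
 G&=\frac{\lambda\si}{\si+1}\int|u|^{2\si+2}\,dz'.
\end{align*}
They belong to $C(\R;L^1(\R))$, and $P^2\le RK$ by the Cauchy--Schwarz
inequality. The local conservation laws for mass and momentum read, in
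the sense of distributions,
\begin{equation}\label{eq:local}
 \d_tR+\d P=0,\qquad \d_tP+\d\Bigl(K+G-\frac14\d^2R\Bigr)=0 .
\end{equation}
The first one follows by pairing \eqref{eq:NLS} with $\psi u$, for a real
test function $\psi(y_1)$, and taking imaginary parts. The second one is
the identity
\[
 \frac d{dt}\int\psi P
 =\RE\bigl\langle Hu+\lambda F(u),(2\psi\d+\psi')u\bigr\rangle
 =\int\psi'(K+G)-\frac14\int\psi'''R.
\]
Here $H+\frac12\d^2$ does not contribute, as it is symmetric and commutes
with the skew-symmetric operator $2\psi\d+\psi'$. To justify this
computation, mollify \eqref{eq:NLS} in $y_1$, which commutes with $H$,
and integrate in time. After integration by parts, the linear terms
converge because $u\in C(\R;H^1)$. The nonlinear term converges because
$u,\d u\in L^2_{\rm loc}(\R;L^{2\si+2})$, while $F(u)$ is bounded in
$L^{(2\si+2)'}$.

Let $\chi$ be a centered Gaussian on $\R$ with integral $1$, and let $m$
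be its odd primitive. With convolutions and integrals taken in $y_1$,
set
\[
 M(t)=\int P\,(m*R),\qquad\text{so that}\quad
 |M(t)|\le\tfrac12\|u_0\|_2^3\|\d u(t)\|_2 .
\]
Since $m$ and all its derivatives are bounded, \eqref{eq:local} shows
that $M$ is $C^1$, with
\[
 M'=\int\bigl(K\,(\chi*R)-P\,(\chi*P)\bigr)+\int G\,(\chi*R)
 +\frac14\int\d R\,(\chi*\d R).
\]
The second integral is nonnegative. So is the first one, because $\chi$
is even and positive, and $P^2\le RK$ implies
\[
 2P(y_1)P(\tilde y_1)\le K(y_1)R(\tilde y_1)+R(y_1)K(\tilde y_1).
\]
Integrate in time, and let the width of $\chi$ decrease to zero. By
Plancherel's formula and monotone convergence on the Fourier side,
\begin{equation}\label{eq:morawetz}
 \int_\R\|\d R(t)\|_{L^2(\R)}^2\,dt
 \le4\|u_0\|_2^3\,\sup_{t\in\R}\|\d u(t)\|_2<\infty .
\end{equation}

Now $\|R\|_{L^\infty}^{3/2}\le\frac32\int R^{1/2}|\d R|
\le\frac32\|u_0\|_2\|\d R\|_{L^2}$. Moreover, the Gagliardo--Nirenberg
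inequality on $\R^{d-1}$ gives, for almost every $y_1$,
\[
 \int|u|^{2+\frac4{d-1}}\,dz'\lesssim
 R^{\frac2{d-1}}\int|\nabla_{z'}u|^2\,dz' .
\]
Integrating in $y_1$ and using the $H^1$ bound, we obtain
\[
 \|u(t)\|_{2+\frac4{d-1}}^{3(d+1)}\lesssim\|R(t)\|_{L^\infty(\R)}^3
 \lesssim\|\d R(t)\|_{L^2(\R)}^2 ,
\]
and we conclude with \eqref{eq:morawetz}.
\end{proof}

\section{Asymptotic completeness}\label{sec:ac}

The plan of deducing scattering from the decay of the potential energy
is classical \cite{GV}. We carry it out by applying
Proposition~\ref{prop:strichartz} with a weight built from the solution
itself.

\begin{proof}[Proof of Theorem~\ref{theo:ac}]
Take $r=2\si+2$, that is, $\theta=\si/r$ in \eqref{eq:exponents}. The
condition $\theta<1/d$ is exactly $\si<2/(d-2)$. Set
\[
 f(t)=\|u(t)\|_r,\qquad b=cf^{2\si},\qquad c=(2\si+1)\lambda .
\]
The function $f$ is continuous, and bounded by the conservation of
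energy. By Proposition~\ref{prop:cauchy}, $\|Au\|_{b,I}$ is finite for
$A\in\A$ and $I$ bounded. Lemma~\ref{lem:fields}, H\"older's inequality
and the definition of $b$ give
\begin{equation}\label{eq:weight}
 \|\lambda AF(u)\|_{r'}\le b\,\|Au\|_r\quad(A\in\A),\qquad
 \|u\|_{b,I}^2=c\int_If^r\,dt .
\end{equation}

Since $2+\frac4{d-1}<r<\frac{2d}{d-2}$, we can interpolate between
Proposition~\ref{prop:morawetz} and the $H^1$ bound. We get
$f\in L^Q(\R)$ for some finite $Q$. As $f$ is bounded, we may assume that
\begin{equation}\label{eq:order}
 r<2\si p_{d-1}<2\si p_d<Q .
\end{equation}
Here the first inequality is equivalent to $\si>2/(d-1)$, because
$p_{d-1}=r/(r-(d-1)\si)$. Since $n=1$, \eqref{eq:kernel2} applies. With
\eqref{eq:order} and H\"older's inequality, it yields
$\alpha_1,\alpha_2>0$ such that, on any interval $I$ where
$\int_If^r\le1$,
\[
 [b]_I\lesssim\|f\|_{L^{2\si p_{d-1}}(I)}^{2\si}
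 +\|f\|_{L^{2\si p_d}(I)}^{2\si}
 \le\|f\|_{L^Q(I)}^{\alpha_1}+\|f\|_{L^Q(I)}^{\alpha_2}.
\]
Fix $0<\eps\le1/2$ with $4\eps^2\|u_0\|_2^2\le c/2$. As $f\in L^Q(\R)$,
we can choose $T$ so large that for every interval $I\subset[T,\infty)$,
\begin{equation}\label{eq:implication}
 \int_If^r\,dt\le1\quad\Longrightarrow\quad[b]_I\le\eps^2 .
\end{equation}

Let $I=[T,T']$ satisfy $\int_If^r\le1$. For $A\in\A$,
Lemma~\ref{lem:fields} and Duhamel's formula give
\[
 U(-t)A(t)u(t)=U(-T)A(T)u(T)-i\lambda\int_T^tU(-s)A(s)F(u(s))\,ds .
\]
Apply Proposition~\ref{prop:strichartz} with $v=w=Au$. The term
$\eps^2\|Au\|_{b,I}$ is finite and can be absorbed, so
\begin{equation}\label{eq:final}
 \|Au\|_{b,I}\le2\eps\|A(T)u(T)\|_2 .
\end{equation}
For $A={\rm Id}$, by \eqref{eq:weight} and the conservation of mass, this
means
\[
 \int_T^{T'}f^r\,dt\le\frac{4\eps^2}c\|u_0\|_2^2\le\frac12 .
\]
Thus the continuous function $T'\mapsto\int_T^{T'}f^r$ vanishes at $T$
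and takes no value in $(1/2,1]$. It therefore never exceeds $1/2$.

Consequently, $[b]_{[T,\infty)}\le\eps^2$ by \eqref{eq:implication}, and
$\|Au\|_{b,[T,\infty)}<\infty$ by \eqref{eq:final}. By
Proposition~\ref{prop:strichartz} on $[T,\infty)$,
\[
 A(0)e^{itH}u(t)=U(-t)A(t)u(t)
\]
converges in $L^2$ as $t\to+\infty$, for every $A\in\A$. In other words,
$e^{itH}u(t)$ converges in $\Sigma$, and $u_+$ is its limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS}
{\sc P.~Antonelli, R.~Carles, and J.~Drumond Silva}, {\em Scattering for
nonlinear Schr\"odinger equation under partial harmonic confinement},
Comm. Math. Phys., 334 (2015), pp.~367--396. arXiv:1310.1352.

\bibitem{AC}
{\sc A.~H. Ardila and R.~Carles}, {\em Global dynamics below the ground
states for NLS under partial harmonic confinement}, Commun. Math. Sci.,
19 (2021), pp.~993--1032.

\bibitem{Ca11}
{\sc R.~Carles}, {\em Nonlinear Schr\"odinger equation with time
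dependent potential}, Commun. Math. Sci., 9 (2011), pp.~937--964.
arXiv:0910.4893.

\bibitem{CG}
{\sc R.~Carles and C.~Gallo}, {\em Scattering for the nonlinear
Schr\"odinger equation with a general one-dimensional confinement},
J. Math. Phys., 56 (2015), 101503.

\bibitem{CGT}
{\sc J.~Colliander, M.~Grillakis, and N.~Tzirakis}, {\em Tensor products
and correlation estimates with applications to nonlinear Schr\"odinger
equations}, Comm. Pure Appl. Math., 62 (2009), pp.~920--968.

\bibitem{CKSTT}
{\sc J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao},
{\em Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math., 57 (2004),
pp.~987--1014.

\bibitem{CV}
{\sc S.~Cuccagna and N.~Visciglia}, {\em On asymptotic stability of
ground states of NLS with a finite bands periodic potential in 1D},
Trans. Amer. Math. Soc., 363 (2011), pp.~2357--2391.

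\bibitem{GV}
{\sc J.~Ginibre and G.~Velo}, {\em Scattering theory in the energy space
for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl.,
64 (1985), pp.~363--401.

\bibitem{HP}
{\sc Z.~Hani and B.~Pausader}, {\em On scattering for the quintic
defocusing nonlinear Schr\"odinger equation on $\R\times\mathbf T^2$},
Comm. Pure Appl. Math., 67 (2014), pp.~1466--1542.

\bibitem{Ka66}
{\sc T.~Kato}, {\em Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann., 162 (1966), pp.~258--279.

\bibitem{Ka87}
{\sc T.~Kato}, {\em On nonlinear Schr\"odinger equations}, Ann. Inst.
H. Poincar\'e Phys. Th\'eor., 46 (1987), pp.~113--129.

\bibitem{LMSZ}
{\sc T.~Liu, Z.~Ma, Y.~Song, and J.~Zheng}, {\em Dynamics of focusing
nonlinear Schr\"odinger equation with partial harmonic confinement in
higher dimensions}, preprint, 2026. arXiv:2603.26372.

\bibitem{PV}
{\sc F.~Planchon and L.~Vega}, {\em Bilinear virial identities and
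applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4), 42 (2009),
pp.~261--290.

\bibitem{TV12}
{\sc N.~Tzvetkov and N.~Visciglia}, {\em Small data scattering for the
nonlinear Schr\"odinger equation on product spaces}, Comm. Partial
Differential Equations, 37 (2012), pp.~125--135.

\bibitem{TV16}
{\sc N.~Tzvetkov and N.~Visciglia}, {\em Well-posedness and scattering
for NLS on $\R^d\times\mathbf T$ in the energy space}, Rev. Mat.
Iberoam., 32 (2016), pp.~1163--1188. arXiv:1409.3938.

\end{thebibliography}

\end{document}
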